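\documentclass[leqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coercive Hamilton-Jacobi equations in domains:\\
comparison by a shifted penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the comparison principle of N.~Forcadel, C.~Imbert and R.~Monneau
(\textit{Comptes Rendus. Math.}, 2024) for coercive Hamilton-Jacobi equations on a half-line,
with a dynamic boundary condition in which time and gradient are strongly coupled.
The Hamiltonian need not be convex, nor the boundary function monotone.
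The original proof combines barriers, a sup-convolution, two blow-ups and a study of critical slopes.
We show that the classical doubling of variables is enough, once the penalization $(x-y)^2/2\eps$
is replaced with $(x-y+\eps p)^2/2\eps$. The number $p$ is chosen after the time variable has been doubled,
and it is provided by the intermediate value theorem.
\end{abstract}

\section{Introduction: a comparison principle}

Let $T>0$ and $\Omega:=(0,+\infty)$, and write $X:=(t,x)$. We study the equation
\begin{equation}\label{eq:hj}
u_t+H(X,u_x)=0\quad\text{in}\quad(0,T)\times\Omega
\end{equation}
together with the boundary condition $u_t+F(X,u_x)=0$, understood in the weak sense:
\begin{equation}\label{eq:bc}
\left\{\begin{array}{lll}
u_t+\min(F,H)(X,u_x)\le0&\quad\text{in}\quad(0,T)\times\partial\Omega&\quad\text{(subsolutions),}\\
u_t+\max(F,H)(X,u_x)\ge0&\quad\text{in}\quad(0,T)\times\partial\Omega&\quad\text{(supersolutions).}
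\end{array}\right.
\end{equation}
All inequalities have their usual viscosity meaning. They are required of the derivatives of every $C^1$ function
that locally touches the subsolution from above (resp.\ the supersolution from below),
relative to $(0,T)\times\overline\Omega$.

The functions $H:[0,T]\times\overline\Omega\times\R\to\R$ and $F:[0,T]\times\partial\Omega\times\R\to\R$
are supposed to satisfy, for some $C>0$,
\begin{equation}\label{assum:H}
\begin{cases}
H\text{ is continuous and }|H(X,p)-H(X,q)|\le C|p-q|,\\
H(X,p)\to+\infty\text{ as }|p|\to\infty,\text{ uniformly in }X,\\
|H(s,x,p)-H(t,x,p)|\le C|t-s|\left(1+\max(0,H)(t,x,p)\right),
\end{cases}
\end{equation}
\begin{equation}\label{assum:F}
\begin{cases}
F\text{ is continuous},\\
F(X,p)\to+\infty\text{ as }p\to-\infty,\text{ uniformly in }X,\\
|F(s,0,p)-F(t,0,p)|\le C|t-s|\left(1+\max(0,F,H)(t,0,p)\right).
\end{cases}
\end{equation}
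A model case is $H=a(t,x)|p|$ and $F=-c(t)p$, with $a,c\ge1$ bounded and Lipschitz continuous.
Continuity in $t$ is then in general not uniform in $p$, which is what is meant by strong coupling.

Our purpose is to give an elementary proof of the following result of Forcadel, Imbert and Monneau \cite{FIM}.

\begin{theo}[Comparison under strong time coupling]\label{th:comparison}
Assume \eqref{assum:H} and \eqref{assum:F}. Let $u,v:[0,T)\times\overline\Omega\to\R$ be respectively
an upper semi-continuous subsolution and a lower semi-continuous supersolution of \eqref{eq:hj}-\eqref{eq:bc},
with $u$ bounded above and $v$ bounded below.
If $u(0,\cdot)\le v(0,\cdot)$ in $\overline\Omega$, then $u\le v$ in $[0,T)\times\overline\Omega$.
\end{theo}

\begin{rem}
This statement contains \cite[Theorem~1.1]{FIM}. There it is also assumed that $u$, $v$, $H(\cdot,0)$ and $F(\cdot,0)$
are bounded, that $F$ is Lipschitz continuous in $p$, and that $u(0,\cdot)\le u_0\le v(0,\cdot)$ for a bounded
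Lipschitz continuous $u_0$. We do not need these conditions. As in \cite{FIM}, no monotonicity is required of $F$,
and $H$ is merely continuous in $x$.
\end{rem}

\paragraph{Comparison with known results.}
For non-convex $H$, and for $H$ and $F$ independent of $(t,x)$, J.~Guerand \cite{G} obtained comparison by building
a test function that couples time and space. P.-L.~Lions and P.~Souganidis \cite{LS} treated junctions with
Kirchhoff-type conditions by a blow-up argument, which was developed further by G.~Barles and E.~Chasseigne \cite{BC}.
Strong coupling was reached in \cite{FIM} with the twin blow-ups method. This method was then extended to higher
dimension in \cite{FIM-d} and adapted to Ventcell conditions in \cite{BC-V}.
Junctions and these extensions are not considered here.

The proofs of the theorem of \cite{FIM} that we know of are those of \cite{FIM,FIM-d}. They construct barriers and show that
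a sup-convolution of $u$ is Lipschitz continuous up to the boundary, which requires a weak continuity lemma.
They then blow up $u$ and $v$, take half-relaxed limits, reduce to a stationary problem, and analyse this problem
through critical slopes and limiting semi-differentials. None of these steps is used below.
Their place is taken by Lemma~\ref{lem:slope}, a statement about the signs of two continuous functions of one variable.

Several of our ingredients come from earlier work. Shifting the penalization goes back to H.~M.~Soner \cite{S}
for state constraints. Correcting it by a term fitted to the boundary condition is the classical approach to
Neumann-type problems \cite{L,I,B}. The closest test function is the one used for flux-limited solutions with
(quasi-)convex Hamiltonians by Barles, Briani, Chasseigne and Imbert \cite{BBCI}, see also \cite{BC}:
tangential derivatives are frozen, and the frozen Hamiltonians determine a piecewise linear correction in the normal variable.
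The thresholds $p_1,p_2$ of Section~\ref{s:boundary} mark the changes of sign of the envelopes
$\sup_{q\ge p}\min(f,h)(q)$ and $\inf_{q\le p}\max(f,h)(q)$, which appear in the relaxation theory of \cite{FIM-r}.
From \cite{FIM} we keep the order of the two doublings and the way the time regularity is used (Step~2 below);
an intermediate value argument also occurs there, between the critical slopes of the blow-up limits.
The facts about penalization are standard \cite{CIL}, and we reprove them.
What this note adds is that a single shift, computed from the frozen $H$ and $F$ alone, is enough for every
coercive $H$ and every semi-coercive $F$.

\paragraph{Organization of the note.}
Section~\ref{s:boundary} contains the lemma that selects the shift.
Theorem~\ref{th:comparison} is proved in Section~\ref{s:proof}. No outside result on viscosity solutions is used.

\section{A boundary lemma}\label{s:boundary}

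Let $h,f:\R\to\R$ be continuous, with $h(q)\to+\infty$ as $|q|\to\infty$ and $f(q)\to+\infty$ as $q\to-\infty$. Set
\[
p_1:=\sup\{q:\ \min(f,h)(q)\ge0\},\qquad p_2:=\inf\{q:\ \max(f,h)(q)\le0\},
\]
with $\inf\emptyset=+\infty$. Both belong to $(-\infty,+\infty]$. Since the two sets are closed, we have for $q\in\R$
\begin{equation}\label{eq:thresholds}
\begin{aligned}
q>p_1&\iff\min(f,h)<0\ \text{ on }[q,+\infty),\\
q<p_2&\iff\max(f,h)>0\ \text{ on }(-\infty,q].
\end{aligned}
\end{equation}
Below, a half-open interval is empty unless its left end is smaller than its right end.

\begin{lem}[A separating slope]\label{lem:slope}
There exists $p\in\R$ such that the sets
\[
A:=\{h<0\}\cup(p_1,p]\qquad\text{and}\qquad B:=\{h>0\}\cup[p,p_2)
\]
are disjoint.
\end{lem}

\begin{proof}
If $p_1=+\infty$, take $p$ so large that $h>0$ on $[p,+\infty)$. If $p_2\le p_1<+\infty$, take $p=p_1$.
In both cases $A=\{h<0\}$ and $B=\{h>0\}$.

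Otherwise $p_1<p_2$. On $(p_1,p_2)$ we have $\min(f,h)<0<\max(f,h)$, so $h$ does not vanish there and keeps a constant sign.
If it is positive, take $p=p_1$: then $A=\{h<0\}$ and $B\subset\{h\ge0\}$.
If it is negative, then $p_2<+\infty$ by coercivity, and we take $p=p_2$: then $A\subset\{h\le0\}$ and $B=\{h>0\}$.
\end{proof}

\begin{rem}
If $f$ is nonincreasing and has a zero, this zero is an admissible $p$. Indeed, \eqref{eq:thresholds} then gives
$h<0$ on $(p_1,p]$ and $h>0$ on $[p,p_2)$. This is the familiar choice for Neumann-type conditions.
\end{rem}

\section{Proof of the comparison principle}\label{s:proof}

The plan is the following. We double the time variable and then fix all the parameters introduced so far (\textbf{Step 1}).
This freezes the time derivative and leaves two functions $h,f$ of the gradient alone, for which Lemma~\ref{lem:slope}
gives a slope $p$ (\textbf{Step 2}). Only then do we double the space variable, with the shift $\eps p$ (\textbf{Step 3}).
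The subsolution inequality puts the limiting gradient of the penalization in $A$, and the supersolution inequality
puts it in $B$ (\textbf{Step 4}).

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Suppose that $u(t_0,x_0)>v(t_0,x_0)$ at some point, and let $K:=\sup u-\inf v$.
\medskip

\noindent\textbf{Step 1: doubling the time variable.}\\
Let $g(x):=\sqrt{1+x^2}$, so that $|g'|\le1$ and $g'(0)=0$. For $\eta,\alpha,\nu>0$, define on $[0,T)^2\times\overline\Omega$
\[
\psi(t,s,x):=\frac{(t-s)^2}{2\nu}+\frac{\eta}{T-t}+\frac{\eta}{T-s}+\alpha g(x),\qquad
\Psi_\nu(t,s,x):=u(t,x)-v(s,x)-\psi(t,s,x).
\]
We fix $\eta$ and then $\alpha$ so small that
\[
m:=\Psi_\nu(t_0,t_0,x_0)>0\qquad\text{and}\qquad C\alpha<\delta:=\eta/T^2;
\]
note that $m$ does not depend on $\nu$. Where $\Psi_\nu\ge0$ we have $\psi\le K$, and this confines $(t,s,x)$ to a compact subset
of $[0,T)^2\times\overline\Omega$ independent of $\nu$. Hence the upper semi-continuous function $\Psi_\nu$ attains
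its maximum $M_\nu\in[m,K]$ at some point $(\bar t,\bar s,\bar x)$ of this compact set.

Since $M_\nu$ is monotone in $\nu$, it converges as $\nu\to0$. Evaluating $\Psi_{2\nu}$ at $(\bar t,\bar s,\bar x)$ gives
\[
\frac{(\bar t-\bar s)^2}{4\nu}\le M_{2\nu}-M_\nu\to0\quad\text{as}\quad\nu\to0.
\]
In particular, any limit point of $(\bar t,\bar s,\bar x)$ as $\nu\to0$ has the form $(t,t,x)$. It satisfies $u(t,x)-v(t,x)\ge m$
by semi-continuity, so $t>0$ by the initial condition. We can therefore fix $\nu$, for the rest of the proof,
so small that $\bar t,\bar s\in(0,T)$ and
\begin{equation}\label{eq:small}
C\alpha+C|\bar t-\bar s|(1+|b|)<\delta,\qquad\text{where}\quad b:=\frac{\bar t-\bar s}{\nu}.
\end{equation}

\noindent\textbf{Step 2: choice of the slope.}\\
Let $p_1,p_2,p,A,B$ be given by Section~\ref{s:boundary} for the functions
\[
h(q):=b+H(\bar t,\bar x,q),\qquad f(q):=b+F(\bar t,0,q).
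\]
If $h(q)\le0$, then $\max(0,H)(\bar t,\bar x,q)\le|b|$. So \eqref{assum:H} and \eqref{eq:small} give
\begin{equation}\label{eq:transfer-H}
h(q)\le0\quad\Longrightarrow\quad b+H(\bar s,\bar x,q-\alpha g'(\bar x))<\delta.
\end{equation}
Likewise, if $\bar x=0$ and $\max(f,h)(q)\le0$, then $\max(0,F,H)(\bar t,0,q)\le|b|$.
So when $\bar x=0$, \eqref{assum:H}, \eqref{assum:F} and \eqref{eq:small} give
\begin{equation}\label{eq:transfer-F}
\max(f,h)(q)\le0\quad\Longrightarrow\quad b+\max(F,H)(\bar s,0,q)<\delta.
\end{equation}

\noindent\textbf{Step 3: doubling the space variable with a shift.}\\
Let $\ell(t,s,y):=(t-\bar t)^2+(s-\bar s)^2+(y-\bar x)^2$. For $\eps>0$, define on $[0,T)^2\times\overline\Omega^{\,2}$
\[
\Phi_\eps(t,s,x,y):=u(t,x)-v(s,y)-(\psi+\ell)(t,s,y)-\frac{(x-y+\eps p)^2}{2\eps}.
\]
For small $\eps$ we have $\Phi_\eps(\bar t,\bar s,\bar x,\bar x)=M_\nu-\eps p^2/2>0$.
Where $\Phi_\eps\ge0$, we have $\psi(t,s,y)\le K$ and $(x-y+\eps p)^2\le2K\eps$.
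Hence $\Phi_\eps$ has a maximum point $(t_\eps,s_\eps,x_\eps,y_\eps)$, which stays in a fixed compact subset of the domain,
and $x_\eps-y_\eps\to0$. By semi-continuity, any limit point $(t,s,x,x)$ as $\eps\to0$ satisfies
$(\Psi_\nu-\ell)(t,s,x)\ge M_\nu$, which forces $\ell(t,s,x)=0$. Thus
\[
(t_\eps,s_\eps,x_\eps,y_\eps)\to(\bar t,\bar s,\bar x,\bar x),
\]
and in particular $t_\eps,s_\eps\in(0,T)$ for small $\eps$.

Fixing $(s,y)=(s_\eps,y_\eps)$ in $\Phi_\eps$ gives a test function touching $u$ from above at $(t_\eps,x_\eps)$.
Fixing $(t,x)=(t_\eps,x_\eps)$ gives one touching $v$ from below at $(s_\eps,y_\eps)$.
Their time and space derivatives at these points are respectively $(a_\eps,q_\eps)$ and $(c_\eps,r_\eps)$, where
\begin{align*}
a_\eps&:=\partial_t(\psi+\ell)(t_\eps,s_\eps,y_\eps)\to b+\frac{\eta}{(T-\bar t)^2}>b,
& q_\eps&:=p+\frac{x_\eps-y_\eps}{\eps},\\
c_\eps&:=-\partial_s(\psi+\ell)(t_\eps,s_\eps,y_\eps)\to b-\frac{\eta}{(T-\bar s)^2}\le b-\delta,
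& r_\eps&:=q_\eps-\alpha g'(y_\eps)-2(y_\eps-\bar x).
\end{align*}
The purpose of the shift is that
\begin{equation}\label{eq:sides}
x_\eps=0\ \Longrightarrow\ q_\eps\le p,\qquad\qquad y_\eps=0\ \Longrightarrow\ q_\eps\ge p.
\end{equation}

\noindent\textbf{Step 4: viscosity inequalities and contradiction.}\\
We pass to a sequence $\eps\to0$ along which each of $x_\eps$ and $y_\eps$ is either always positive or always zero.
If one of them is zero, then $\bar x=0$.
\smallskip

\emph{The subsolution.} If $x_\eps>0$, then
\[
a_\eps+H(t_\eps,x_\eps,q_\eps)\le0,
\]
and $q_\eps$ is bounded because $H$ is coercive. If $x_\eps=0$, the test function still touches $u$ from above
after we add $kx$ to it, with $k\ge0$. Hence
\[
a_\eps+\min(F,H)(t_\eps,0,q_\eps+k)\le0\quad\text{for all}\quad k\ge0.
\]
Taking $k=0$ and using the second lines of \eqref{assum:H} and \eqref{assum:F}, we see that $q_\eps$ is bounded below;
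it is bounded above by \eqref{eq:sides}.

In both cases we may thus assume that $q_\eps\to q\in\R$. In the first case, the limit inequality gives $h(q)<0$.
In the second, it gives $\min(f,h)<0$ on $[q,+\infty)$, so that $p_1<q\le p$ by \eqref{eq:thresholds} and \eqref{eq:sides}.
Therefore $q\in A$.
\smallskip

\emph{The supersolution.} If $y_\eps>0$, then $c_\eps+H(s_\eps,y_\eps,r_\eps)\ge0$, and in the limit
\[
b+H(\bar s,\bar x,q-\alpha g'(\bar x))\ge\delta.
\]
By \eqref{eq:transfer-H}, this implies $h(q)>0$. If $y_\eps=0$, then $r_\eps=q_\eps$, and we may subtract $ky$
from the test function, with $k\ge0$. This gives $c_\eps+\max(F,H)(s_\eps,0,q_\eps-k)\ge0$, and in the limit
\[
b+\max(F,H)(\bar s,0,q-k)\ge\delta\quad\text{for all}\quad k\ge0.
\]
By \eqref{eq:transfer-F}, we get $\max(f,h)>0$ on $(-\infty,q]$, so that $p\le q<p_2$ by \eqref{eq:thresholds} and \eqref{eq:sides}.
Therefore $q\in B$.
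\smallskip

We have found $q\in A\cap B$, which contradicts Lemma~\ref{lem:slope}. Hence $u\le v$.
\end{proof}

\end{document}
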